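\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\val}[1]{\|#1\|}
\newcommand{\tangle}{\blacklozenge^\infty}
\newcommand{\Lmu}{\mathcal L_\mu}
\newcommand{\Lt}{\mathcal L_{\blacklozenge^\infty}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{A short proof that the tangle captures the topological $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The tangle captures the topological $\mu$-calculus}
\institute{}
\maketitle

\begin{abstract}
Fern\'andez-Duque and Papafilippou proved that, over topological spaces and over weakly transitive frames, every fixed point of the modal $\mu$-calculus can be expressed by means of Gougeon's tangle operator. We give a short proof of their theorem. The translation is built from approximations, which follow from the given formula up to one rank and imply it up to another. Each step of the construction uses a single formula that describes one cluster. The resulting size bound is doubly exponential, as in the original, and becomes $2^{O(n^2)}$ when the number of propositional constants is fixed.
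\end{abstract}

\section{Introduction}

Modal logic provides decidable languages for reasoning about regions of space. If $\Diamond$ is read as the operation that sends a region to its set of limit points, then the formulas valid in all topological spaces are those valid in all \emph{weakly transitive} Kripke frames~\cite{Esakia}. Notions such as the perfect core of a region require fixed points, and so lead to the topological $\mu$-calculus. Baltag, Bezhanishvili and Fern\'andez-Duque~\cite{BBF} showed that validity in this richer language is determined by the finite weakly transitive frames.

Nested fixed points are hard to read, so one would like to know which of them are needed. Over finite transitive frames, Dawar and Otto~\cite{DO} found that a single polyadic operator, the \emph{tangled derivative}, is enough. Related collapse results are due to Alberucci and Facchini~\cite{AF} and to D'Agostino and Lenzi~\cite{DL}, and Goldblatt and Hodkinson~\cite{GH} developed the spatial consequences. Over weakly transitive frames the tangled derivative no longer suffices~\cite{BBF}, although alternation of fixed points can still be eliminated~\cite{PT}. Gougeon~\cite{Gougeon} introduced a stronger operator $\tangle$, and Fern\'andez-Duque and Papafilippou~\cite{FP} proved that it captures the whole $\mu$-calculus, at a doubly exponential cost in size.

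Their proof, the only one we know of, defines in the tangle language the property of seeing a final world of depth exactly $n$ that satisfies a given formula. Pinning down the depth requires satisfaction pairs, witnessing chains of such pairs, an ordering of these chains, and formulas that exclude unwanted chains. Worlds that are not final then need a second kind of chain and a further case analysis.

We show that depth does not have to be defined at all. We look instead for a formula that follows from $\psi$ on worlds of rank below $i$ and implies $\psi$ on worlds of rank below $j$. Negation exchanges $i$ and $j$, so in an induction on $i+j$ only diamonds need attention. A diamond always has a final witness, and everything strictly above that witness has smaller rank. It therefore remains to describe one cluster, and a tangle does this.

Several ingredients are inherited. Final worlds go back to Fine~\cite{Fine85} and were applied to the $\mu$-calculus in~\cite{BBF}. From~\cite{FP} we take the principle that truth in a cluster depends only on the cluster and on the formulas satisfied above it, as well as the idea of describing these data by a tangle. Our Lemma~\ref{lem:bisim} is a relational form of that principle, which we prove from scratch. The formula describing a cluster is modelled on the Jankov--Fine frame formulas~\cite{Fine74}. Apart from elementary facts on fixed points, the only result we import is the finite model property of~\cite{BBF}. As in~\cite{FP}, it serves to pass from finite frames to arbitrary frames and spaces.

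\subsection*{Layout}
Section~\ref{sec:prelim} fixes the languages and their semantics. Section~\ref{sec:bisim} proves a preservation lemma for a relaxed notion of bisimulation. Section~\ref{sec:approx} constructs the approximations and deduces the main theorem, followed by first order definability and the bound on size.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
The formulas of $\Lmu$ are generated from variables $x$ and constants $p$ by
\[
\varphi::=\top\mid\bot\mid x\mid p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu x.\varphi\mid\nu x.\varphi .
\]
A \emph{sentence} is a formula without free variables. Its negation is obtained by exchanging $\top$ with $\bot$, $p$ with $\neg p$, $\wedge$ with $\vee$, $\Diamond$ with $\Box$, and $\mu$ with $\nu$. We put $\Diamond^+\varphi:=\varphi\vee\Diamond\varphi$ and $\Box^+\varphi:=\varphi\wedge\Box\varphi$. The \emph{size} $|\varphi|$ is the number of nodes in the syntax tree of $\varphi$.
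\end{definition}

In a Kripke model $\langle M,\sqsubset,\val\cdot\rangle$ we say that $w$ \emph{sees} $u$, or that $u$ is a \emph{successor} of $w$, if $w\sqsubset u$. The set $\val{\Diamond\varphi}$ consists of the worlds that see a member of $\val\varphi$. In a topological model it consists of the limit points of $\val\varphi$. In both cases $\Box$ is dual to $\Diamond$, and $\mu$ and $\nu$ denote least and greatest fixed points. We write $\val{\psi(\vec X)}$ for the value of $\psi(\vec x)$ when the variables $\vec x$ denote the sets $\vec X$. This value is monotone in $\vec X$. By the Knaster--Tarski theorem,
\[
\val{\psi(Y)}\subseteq Y\ \Rightarrow\ \val{\mu y.\psi}\subseteq Y,
\qquad
Y\subseteq\val{\psi(Y)}\ \Rightarrow\ Y\subseteq\val{\nu y.\psi}.
\]
We refer to the second implication as \emph{coinduction}.

A frame is \emph{weakly transitive} if the reflexive closure $\sqsubseteq$ of $\sqsubset$ is transitive. In such a frame, the \emph{cluster} of $w$ is $C_w=\{u:w\sqsubseteq u\sqsubseteq w\}$, and $w\prec u$ means $w\sqsubseteq u\not\sqsubseteq w$. Distinct worlds of a cluster see each other. If $w\sqsubseteq v\prec u$, then $w\prec u$, and in particular $w$ sees $u$.

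\begin{theorem}[\cite{BBF}]\label{thm:fmp}
A sentence of $\Lmu$ that is valid on all finite, irreflexive, weakly transitive frames is valid on all weakly transitive frames and on all topological spaces.
\end{theorem}

For a multiset $\Gamma$ and $\gamma\in\Gamma$, let $\Gamma-\gamma$ be the result of removing one copy of $\gamma$.

\begin{definition}[\cite{Gougeon,FP}]
The \emph{tangle} of a finite nonempty multiset $\Gamma$ of sentences is
\[
\tangle\Gamma:=\nu x.\bigvee_{\gamma\in\Gamma}\Big(\Diamond^+(\gamma\wedge x)\wedge\bigwedge_{\gamma'\in\Gamma-\gamma}\Diamond(\gamma'\wedge x)\Big).
\]
The language $\Lt$ is generated from $\top$ and the constants by $\neg$, $\wedge$, $\Diamond$ and $\tangle$.
\end{definition}

Thus $\Lt$ can be read as a fragment of $\Lmu$, and our task is to translate in the other direction. From now on we fix a sentence $\varphi\in\Lmu$ and let $P$ be its set of constants. The \emph{colour} $\tau_w$ of a world $w$ is the conjunction, in a fixed order, of the literals over $P$ that are true at $w$. Different colours are incompatible.

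Let $\Sigma$ be the Fischer--Ladner closure of $\{\varphi,\neg\varphi\}$ (see~\cite{Kozen}). This is the least set of sentences that contains $\varphi$ and $\neg\varphi$, contains the arguments of each member whose main connective is $\wedge$, $\vee$, $\Diamond$ or $\Box$, and contains $\psi(\xi)$ for each member $\xi$ of the form $\mu x.\psi(x)$ or $\nu x.\psi(x)$. These rules are self-dual, so $\Sigma$ is closed under negation. Each member comes from a subformula occurrence in $\varphi$ or $\neg\varphi$ by repeatedly replacing free variables with the formulas that bind them, so $|\Sigma|\le2|\varphi|$. We write $w\equiv_\Sigma w'$ if the worlds $w$ and $w'$, possibly from different models, satisfy the same members of $\Sigma$.

\section{Relaxed bisimulations}\label{sec:bisim}

A bisimulation must match every successor. If we only wish to preserve $\Sigma$, a successor may be left unmatched when its formulas already have witnesses on the other side. In this section the Kripke models are arbitrary.

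\begin{definition}
A relation $Z\subseteq M\times M'$ is a \emph{bisimulation up to $\Sigma$} if the following hold whenever $wZw'$.
\begin{description}
\item[atoms] $\tau_w=\tau_{w'}$.
\item[forth] If $w\sqsubset u$, then either $uZu'$ for some successor $u'$ of $w'$, or $w'\vDash\Diamond\psi$ for every $\psi\in\Sigma$ true at $u$.
\item[back] If $w'\sqsubset u'$, then either $uZu'$ for some successor $u$ of $w$, or $w\vDash\Diamond\psi$ for every $\psi\in\Sigma$ true at $u'$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:bisim}
If $Z$ is a bisimulation up to $\Sigma$ and $wZw'$, then $w\equiv_\Sigma w'$.
\end{lemma}

\begin{proof}
Write $Z[X]$ for the image of $X$ under $Z$. Say that a pair of sets $(X,X')$ \emph{fits} a sentence $\xi$ if
\[
X\subseteq\val\xi_M,\qquad\val\xi_{M'}\subseteq X',\qquad Z[X]\subseteq X'.
\]
We prove the following by induction on the formula $\psi(\vec x)$.
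\begin{quote}
If $\psi(\vec\xi)\in\Sigma$ and each $(X_l,X'_l)$ fits $\xi_l$, then $\big(\val{\psi(\vec X)}_M,\val{\psi(\vec X')}_{M'}\big)$ fits $\psi(\vec\xi)$.
\end{quote}
For a sentence $\psi\in\Sigma$ this gives $Z[\val\psi_M]\subseteq\val\psi_{M'}$, and the lemma follows because $\Sigma$ is closed under negation.

The first two inclusions always hold by monotonicity, so we check the third. It is immediate for variables, literals, $\top$, $\bot$, $\wedge$ and $\vee$.

Let $\psi=\Diamond\eta$. Suppose that $wZw'$ and $w\sqsubset u\in\val{\eta(\vec X)}$, so that $u\vDash\eta(\vec\xi)$. By \textbf{forth}, $w'$ has a successor $u'$ such that $uZu'$ or $u'\vDash\eta(\vec\xi)$. In either case $u'\in\val{\eta(\vec X')}$ by the induction hypothesis.

Let $\psi=\Box\eta$. Suppose that $wZw'$, $w\in\val{\Box\eta(\vec X)}$ and $w'\sqsubset u'$. If $u'\vDash\eta(\vec\xi)$, then $u'\in\val{\eta(\vec X')}$. Otherwise $\neg\eta(\vec\xi)\in\Sigma$ holds at $u'$ but at no successor of $w$. Then \textbf{back} gives a successor $u$ of $w$ with $uZu'$, and $u'\in\val{\eta(\vec X')}$ by the induction hypothesis.

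In the two remaining cases put $\xi=\psi(\vec\xi)$. Its unfolding $\eta(\vec\xi,\xi)$ belongs to $\Sigma$ and is equivalent to $\xi$.

Let $\psi=\mu y.\eta(\vec x,y)$. Put $Y'=\val{\psi(\vec X')}$ and $Y=\{u\in\val\xi_M:Z[\{u\}]\subseteq Y'\}$. Then $Y$ is the largest set such that $(Y,Y')$ fits $\xi$. As $\val{\eta(\vec X',Y')}=Y'$, the induction hypothesis shows that $(\val{\eta(\vec X,Y)},Y')$ also fits $\xi$. Hence $\val{\eta(\vec X,Y)}\subseteq Y$, so $\val{\psi(\vec X)}\subseteq Y$ and $Z[\val{\psi(\vec X)}]\subseteq Y'$.

Let $\psi=\nu y.\eta(\vec x,y)$. Put $Y=\val{\psi(\vec X)}$ and $Y'=\val\xi_{M'}\cup Z[Y]$. Then $Y'$ is the least set such that $(Y,Y')$ fits $\xi$. As $\val{\eta(\vec X,Y)}=Y$, the induction hypothesis shows that $(Y,\val{\eta(\vec X',Y')})$ also fits $\xi$. Hence $Y'\subseteq\val{\eta(\vec X',Y')}$, so $Z[Y]\subseteq Y'\subseteq\val{\psi(\vec X')}$.\qed
\end{proof}

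\begin{corollary}\label{cor:boolean}
Over Kripke models, each $\psi\in\Sigma$ is equivalent to a disjunction of sentences of the form
\[
\tau\wedge\bigwedge_{\chi\in D}\Diamond\chi\wedge\bigwedge_{\chi\in\Sigma\setminus D}\neg\Diamond\chi,
\]
where $\tau$ is a colour and $D\subseteq\Sigma$.
\end{corollary}

\begin{proof}
Every world satisfies exactly one such sentence. If $w$ and $w'$ satisfy the same one, then $\{(w,w')\}$ is a bisimulation up to $\Sigma$, so they agree on $\psi$. Take the disjunction of those sentences that are satisfiable together with $\psi$.\qed
\end{proof}

\section{Approximate evaluation}\label{sec:approx}

Until Theorem~\ref{thm:main}, a \emph{world} means a world of any finite, irreflexive, weakly transitive model.

\begin{definition}
The \emph{rank} $\rk(w)$ is the number of $\psi\in\Sigma$ such that $w\vDash\Diamond^+\psi$. For $\chi\in\Sigma$, a world $v$ is \emph{$\chi$-final} if $\chi$ holds at $v$ and at no $u\succ v$. It is \emph{final} if it is $\chi$-final for some $\chi\in\Sigma$.
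\end{definition}

Ranks are at most $|\Sigma|$, and $w\sqsubseteq u$ implies $\rk(u)\le\rk(w)$. If $v$ is $\chi$-final and $v\prec u$, then $\rk(u)<\rk(v)$, because $\Diamond^+\chi$ holds at $v$ and fails at $u$.

\begin{definition}
An \emph{$(i,j)$-approximation} of a sentence $\psi$ is a formula $\widehat\psi\in\Lt$ such that
\begin{itemize}
\item $\psi\to\widehat\psi$ holds at all worlds of rank less than $i$, and
\item $\widehat\psi\to\psi$ holds at all worlds of rank less than $j$.
\end{itemize}
\end{definition}

Let $i,j>0$, and suppose that we have chosen an $(i-1,j)$-approximation $\widehat\psi$ of each $\psi\in\Sigma$. We use these to describe a final world $v$ of rank less than $i$.

Let $S$ be the set of members of $\Sigma$ that hold at some $u\succ v$. Let $\Gamma$ be the multiset of colours of the worlds in $C_v$, with multiplicities greater than two reduced to two. Since each $w\in C_v$ sees all of $C_v$ except itself,
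\begin{equation}\label{eq:colours}
\text{the colours that $w$ sees in $C_v$ are exactly those occurring in $\Gamma-\tau_w$.}
\end{equation}
For $\tau\in\Gamma$, define
\[
\sigma:=\bigwedge_{\psi\in S}\Diamond\widehat\psi,\qquad
\rho:=\bigwedge_{\psi\in\Sigma\setminus S}\widehat{\neg\psi},\qquad
\alpha_\tau:=\tau\wedge\sigma\wedge\tangle\{\pi\wedge\sigma:\pi\in\Gamma\},
\]
where the argument of the tangle has the multiplicities of $\Gamma$. Finally, put
\[
\delta_v:=\alpha_{\tau_v}\wedge\Box^+\bigwedge_{\tau\in\Gamma}\Big(\alpha_\tau\to\Box\big(\rho\vee\bigvee_{\pi\in\Gamma-\tau}\alpha_\pi\big)\Big).
\]
Informally, $\sigma$ says that all of $S$ is seen, $\rho$ says that nothing outside $S$ is true, and $\alpha_\tau$ marks the worlds that will imitate the worlds of colour $\tau$ in $C_v$. The formula $\delta_v$ depends on $v$ only through $(\tau_v,\Gamma,S)$, so only finitely many formulas arise as $v$ varies.

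\begin{lemma}\label{lem:cluster}
In this situation:
\begin{enumerate}
\item $v\vDash\delta_v$.
\item If $v'\vDash\delta_v$ and $\rk(v')<j$, then $v\equiv_\Sigma v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $u\succ v$ has rank less than $i-1$, so it satisfies $\widehat\psi$ whenever it satisfies $\psi\in\Sigma$. Hence $\rho$ holds at every $u\succ v$, and $\sigma$ holds throughout $C_v$. Interpret the bound variable of the tangle as $C_v$. By~\eqref{eq:colours}, each $w\in C_v$ then satisfies the disjunct indexed by $\tau_w\wedge\sigma$. By coinduction the tangle holds throughout $C_v$, so $w\vDash\alpha_{\tau_w}$ for all $w\in C_v$.

For the second conjunct of $\delta_v$, let $v\sqsubseteq w\sqsubset u$ and $w\vDash\alpha_\tau$, so that $\tau=\tau_w$. If $u\succ v$, then $u\vDash\rho$. Otherwise $w,u\in C_v$, so $u\vDash\alpha_{\tau_u}$, and $\tau_u\in\Gamma-\tau$ by~\eqref{eq:colours}.

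\smallskip
(2) We first observe that
\begin{equation}\label{eq:unfold}
\alpha_\tau\to\Diamond\alpha_\pi\quad\text{is valid whenever $\tau\in\Gamma$ and $\pi\in\Gamma-\tau$.}
\end{equation}
Indeed, at a world satisfying $\alpha_\tau$, unfolding the tangle gives $\kappa\in\Gamma$ such that $\Diamond^+\alpha_\kappa$ holds and $\Diamond\alpha_\pi$ holds for all $\pi\in\Gamma-\kappa$. If $\kappa=\tau$, we are done. Otherwise $\alpha_\kappa$ fails at this world, whose colour is $\tau$. Then $\Diamond\alpha_\kappa$ holds, and so $\Diamond\alpha_\pi$ holds for all $\pi\in\Gamma$.

Now let
\[
Z:=\{(w,w'):w\in C_v,\ v'\sqsubseteq w',\ w'\vDash\alpha_{\tau_w}\}.
\]
We have $vZv'$, so by Lemma~\ref{lem:bisim} it suffices to show that $Z$ is a bisimulation up to $\Sigma$. All worlds $u'\sqsupseteq v'$ have rank less than $j$, so they satisfy $\widehat\psi\to\psi$ for every $\psi\in\Sigma$. Suppose that $wZw'$. Clearly $\tau_w=\tau_{w'}$.

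For \textbf{forth}, let $w\sqsubset u$. If $u\in C_v$, then by~\eqref{eq:colours} and~\eqref{eq:unfold} some successor $u'$ of $w'$ satisfies $\alpha_{\tau_u}$, and so $uZu'$. Otherwise $u\succ v$. Then each $\psi\in\Sigma$ true at $u$ lies in $S$, and $w'\vDash\sigma$ gives $w'\vDash\Diamond\psi$.

For \textbf{back}, let $w'\sqsubset u'$. As $v'\vDash\delta_v$, either $u'\vDash\alpha_\pi$ for some $\pi\in\Gamma-\tau_w$, or $u'\vDash\rho$. In the first case, \eqref{eq:colours} gives a successor $u\in C_v$ of $w$ with colour $\pi$, and so $uZu'$. In the second, each $\psi\in\Sigma$ true at $u'$ lies in $S$, and so $w\vDash\Diamond\psi$.\qed
\end{proof}

\begin{lemma}\label{lem:approx}
For all $i,j\ge0$, every $\psi\in\Sigma$ has an $(i,j)$-approximation.
\end{lemma}

\begin{proof}
We use induction on $i+j$. If $i=0$ take $\bot$, and if $j=0$ take $\top$. Otherwise the induction hypothesis supplies $(i-1,j)$-approximations, and hence the formulas $\delta_v$. For $\chi\in\Sigma$ put
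\[
\varepsilon^{i,j}_\chi:=\Diamond\bigvee\{\delta_v:v\text{ is $\chi$-final and }\rk(v)<i\}.
\]

This is an $(i,j)$-approximation of $\Diamond\chi$. Suppose first that $w\vDash\Diamond\chi$ and $\rk(w)<i$. Choose $v$ to be $\prec$-maximal among the successors of $w$ that satisfy $\chi$. Since $w$ sees every $u\succ v$, the world $v$ is $\chi$-final. Its rank is less than $i$, so $w\vDash\varepsilon^{i,j}_\chi$ by Lemma~\ref{lem:cluster}(1). Conversely, suppose that $w\vDash\varepsilon^{i,j}_\chi$ and $\rk(w)<j$. Then some successor $v'$ of $w$ satisfies one of the disjuncts $\delta_v$. As $\rk(v')<j$ and $v\vDash\chi$, Lemma~\ref{lem:cluster}(2) gives $v'\vDash\chi$.

The induction hypothesis also supplies $(j-1,i)$-approximations, so the same construction yields a $(j,i)$-approximation $\varepsilon^{j,i}_\chi$ of $\Diamond\chi$. By contraposition, $\neg\varepsilon^{j,i}_\chi$ is an $(i,j)$-approximation of $\neg\Diamond\chi$.

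Now write $\psi$ as in Corollary~\ref{cor:boolean}. Replace each conjunct $\Diamond\chi$ by $\varepsilon^{i,j}_\chi$ and each conjunct $\neg\Diamond\chi$ by $\neg\varepsilon^{j,i}_\chi$. Since $\wedge$ and $\vee$ are monotone, the result is an $(i,j)$-approximation of $\psi$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every sentence $\varphi\in\Lmu$ there is $\varphi^*\in\Lt$ that is equivalent to $\varphi$ over all weakly transitive frames and all topological spaces. Hence $\Lmu\equiv\Lt$ over both classes.
\end{theorem}

\begin{proof}
Let $\varphi^*$ be the $(|\Sigma|+1,|\Sigma|+1)$-approximation of $\varphi$ given by Lemma~\ref{lem:approx}. No rank exceeds $|\Sigma|$, so $\varphi\leftrightarrow\varphi^*$ is valid on all finite, irreflexive, weakly transitive frames. Apply Theorem~\ref{thm:fmp}.\qed
\end{proof}

The arguments of a tangle are sentences, so $\varphi^*$ is alternation-free. As in~\cite{FP}, we thus recover the collapse theorem of Pacheco and Tanaka~\cite{PT}.

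The theorem of~\cite{FP} also records a consequence for first order logic, which rests on the first order definability of the tangle. We include a proof. A weakly transitive frame is \emph{path-finite} if both $\prec$ and its converse are well-founded. Such a frame may have reflexive worlds and infinite clusters.

\begin{corollary}
Over path-finite weakly transitive frames, and in particular over finite ones, every sentence of $\Lmu$ is equivalent to a bisimulation-invariant first order formula.
\end{corollary}

\begin{proof}
Invariance is a special case of Lemma~\ref{lem:bisim}. By Theorem~\ref{thm:main}, it remains to extend the standard translation of modal logic to $\tangle\Gamma$. Let $F$ be the monotone operator in the definition of $\tangle\Gamma$, and let $X$ be its greatest fixed point. We claim that $w\in X$ if and only if there is a nonempty set $K\subseteq\{u:w\sqsubseteq u\}$ with $|K|\le2|\Gamma|$ and $K\subseteq F(K)$. Given translations of the members of $\Gamma$, this condition is first order, since we can quantify over the elements of $K$.

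Suppose that $K$ exists. Then $K\subseteq X$ by coinduction, and $K$ meets $\val\gamma$ for every $\gamma\in\Gamma$ because $F(K)\ne\varnothing$. Either $w\in K$, or $w$ sees all of $K$ and so $w\in F(K)\subseteq X$.

Conversely, let $w\in X$. Choose a $\prec$-maximal $v\in X$ with $w\sqsubseteq v$, and put $Y=X\cap C_v$. Every world of $X$ seen from $Y$ lies in $Y$, so $Y\subseteq F(Y)$. Form $K$ by selecting, for each $\gamma\in\Gamma$, two worlds of the nonempty set $Y\cap\val\gamma$, or its only world if it is a singleton. A world of $K$ that sees a member of $Y\cap\val\gamma$ also sees a selected member, since distinct worlds of $Y$ see each other. Thus $K\subseteq F(K)$.\qed
\end{proof}

Finally, we measure the translation, counting $\tangle$ as a single connective.

\begin{theorem}\label{thm:size}
If $\varphi$ has size $n$ and contains $k$ distinct constants, then
\[
|\varphi^*|\le2^{(4n+2)(23n+2^{k+1})}.
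\]
\end{theorem}

\begin{proof}
We treat $\bot$, $\vee$, $\to$ and $\Box$ as primitive. Eliminating them at the end multiplies the size by at most $4$. Recall that $|\Sigma|\le2n$ and $k\le n$, and put $g=2^{k+1}$, so that $|\Gamma|\le g$.

Consider one step of Lemma~\ref{lem:approx}, and let $L\ge1$ bound the sizes of the approximations that it uses. A colour has size at most $3n$, the formulas $\sigma$ and $\rho$ have size at most $6nL$, and so $|\alpha_\tau|\le22gnL$. The formula $\delta_v$ consists of at most $3g^2$ formulas $\alpha_\tau$, at most $2g$ copies of $\rho$, and at most $7g^2$ further nodes. Hence $|\delta_v|\le85g^3nL$.

There are at most $N=2^k\cdot3^{2^k}\cdot2^{2n}$ triples $(\tau_v,\Gamma,S)$, so $\varepsilon^{i,j}_\chi$ and $\varepsilon^{j,i}_\chi$ have size at most $E=2^7Ng^3nL$. Corollary~\ref{cor:boolean} involves at most $2^{3n}$ disjuncts, and after substitution each contributes at most $4nE$ nodes. The new approximations therefore have size at most
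\[
2^{3n}\cdot4nE=2^{5n+4k+12}\,n^2\,3^{2^k}L\le cL,\qquad\text{where }c=2^{23n+2^{k+1}}.
\]
Approximations with $i+j\le1$ have size $1$, and $\varphi^*$ has $i+j\le4n+2$. Thus $|\varphi^*|\le4c^{4n+1}\le c^{4n+2}$.\qed
\end{proof}

Since $k\le n$, this is smaller than the bound $2^{(14n+1)2^{14n+6}}$ of~\cite{FP}. For fixed $k$ it is $2^{O(n^2)}$.

\section{Conclusion}

The expressive completeness of the tangle follows from a preservation lemma, the description of one cluster, and an induction on two ranks. The argument also shows why Gougeon's operator suits weakly transitive frames. A world of an irreflexive cluster sees the colours of that cluster with one copy of its own removed, and by~\eqref{eq:unfold} the tangle imposes the same pattern on the worlds that imitate it.

The second exponential in Theorem~\ref{thm:size} has a single source, the $3^{2^k}$ possible multisets $\Gamma$. We leave open whether these can be grouped so as to give a translation of size $2^{n^{O(1)}}$ for arbitrarily many constants. This would narrow the gap to the exponential lower bound that Fern\'andez-Duque and Iliev~\cite{FI} proved for the tangled derivative.

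\end{document}
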